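\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[mathscr]{eucal}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{bigthm}{Theorem}
\renewcommand{\thebigthm}{\Alph{bigthm}}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\G}{\mathcal{N}}
\newcommand{\sD}{\mathscr{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\mmse}{\mathrm{mmse}}
\newcommand{\sd}{\Sigma\Delta}

\title{The Distortion-Rate Function for Universal Quantization\\ of Compressed Sensing Measurements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A quantizer for compressed sensing is called universal if it works without knowledge of the measurement matrix, as $\Sigma\Delta$ modulators and beta encoders do. We determine the smallest mean squared error that any universal quantizer can achieve. The setting is that of $m\sim\alpha N$ Gaussian measurements, noisy or noiseless, of a signal in $\R^N$ with i.i.d.\ entries of finite variance, and the answer is given by a one-dimensional minimization. It shows that no universal quantizer, however complex, improves on one whose error is white Gaussian noise and whose output is randomly binned. For $k$-sparse signals and noiseless measurements with $\lambda=m/k>1$, the optimal error at high rates exceeds Shannon's distortion-rate function by exactly the factor $e^{-1}(1-1/\lambda)^{-\lambda}$. The lower bound rests on a formula for the information carried by a quantization cell of arbitrary shape.
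\end{abstract}

\section{Introduction}

In compressed sensing, a signal $x\in\R^N$ is observed through $m$ measurements
\begin{equation}\label{model}
y=\Phi x+\sigma\xi ,
\end{equation}
where $\Phi$ is an $m\times N$ matrix and $\sigma\xi$ is measurement noise. What is stored in the end is a string of bits $q=Q(y)$. Whether random measurements compress a signal well is therefore a question about the error per bit. Cand\`es and Tao proposed quantized random projections as a universal encoding strategy \cite{CT}, and Goyal, Fletcher and Rangan pointed out that the obvious implementation loses heavily against a conventional source code \cite{GFR}. This paper determines how much of that loss is unavoidable.

\subsection*{Universal quantization}
A quantizer that knows $\Phi$ could solve for $x$ from the analog data and then apply any source code, which would defeat the purpose of compressive acquisition. G\"unt\"urk, Powell, Saab and Y{\i}lmaz \cite{GPSY} showed that much can be gained without this knowledge. Their $\sd$ scheme never looks at $\Phi$, and yet its error on $k$-sparse signals decays like a high power of the oversampling ratio $\lambda=m/k$. Following their usage, we call a quantizer {\em universal} if it does not depend on $\Phi$.

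Better universal quantizers have been found since. They give root-exponential accuracy \cite{KSY,SWY1} and exponential accuracy \cite{Bou,SWY2,HS} for sparse signals. For Gaussian frames, Chou and G\"unt\"urk obtained the best possible exponent up to a factor $1-\eta$ \cite{CG}. (The scheme of \cite{BFNPW} is also exponentially accurate, but its thresholds depend on $\Phi$.) Each of these results analyzes a particular quantizer. The lower bounds they are compared with either concern memoryless quantization or are entropy bounds, which hold equally for an encoder that sees $x$. The optimal design is named as an open problem in the survey \cite{BJKS}.

\subsection*{Distortion-rate theory for random measurements}
To ask for an exact answer, we adopt the standard probabilistic model. The entries of $x$ are independent copies of a nonconstant random variable $X$ with $\rho:=\E X^2<\infty$. The entries of $\Phi$ are i.i.d.\ $\G(0,\frac1N)$ and those of $\xi$ are i.i.d.\ $\G(0,1)$, with $x,\Phi,\xi$ independent. We fix $\sigma\ge0$ and let $m/N\to\alpha\in(0,\infty)$. Rates are measured in nats per signal entry. The quantity of interest is
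\begin{equation}\label{def-D}
\sD_N(R):=\inf_{Q,\Delta}\ \frac1N\,\E\,\big\|x-\Delta(Q(y),\Phi)\big\|_2^2 ,
\end{equation}
where $Q$ ranges over all measurable maps on $\R^m$ with at most $e^{RN}$ values and $\Delta$ over all decoders. The quantizer may be tailored to $X$, $\sigma$, $m$ and $N$. Only $\Phi$ is withheld from it. Randomness shared by $Q$ and $\Delta$ does not change $\sD_N(R)$, since it can be fixed at its best value.

The closest earlier work is of three kinds. First, for unquantized measurements, the asymptotic mutual information and error were predicted by Tanaka \cite{Tanaka} and established in \cite{RP,BKMMZ}. The results of \cite{BKMMZ} also cover channels that act on each measurement separately. Second, Kipnis, Reeves, Eldar and Goldsmith \cite{KREG} studied optimal quantization by an encoder that knows $\Phi$. Third, particular universal schemes have been evaluated in this model, namely Gaussian and spherical codebooks \cite{KRE,KR} and scalar quantizers with and without binning \cite{KGR}. These give upper bounds for \eqref{def-D}. We are not aware of a matching lower bound, even for Gaussian $X$.

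\subsection*{Contributions}
Let $Z\sim\G(0,1)$ be independent of $X$, and set
$$I(\gamma):=I(X;\sqrt\gamma X+Z),\qquad \mmse(\gamma):=\E\big(X-\E[X\mid\sqrt\gamma X+Z]\big)^2 .$$
For $\delta>0$, define
\begin{equation}\label{def-R}
R(\delta):=\min_{0\le s\le\rho}\left\{I\Big(\frac{\alpha}{\delta+\sigma^2+s}\Big)+\frac\alpha2\log\Big(1+\frac{\sigma^2+s}{\delta}\Big)-\frac\alpha2\,\frac{s}{\delta+\sigma^2+s}\right\},
\end{equation}
and let $D(\delta)$ be the smallest $s$ at which the minimum is attained.

\begin{bigthm}\label{thmA}
For every $X$, $\sigma\ge 0$ and $\alpha$ as above, and every $\delta>0$, the following hold.
\begin{itemize}
\item[\rm(i)] If $R<R(\delta)$, then $\liminf_{N\to\infty}\sD_N(R)\ge D(\delta)$.
\item[\rm(ii)] If $R>R(\delta)$, then $\limsup_{N\to\infty}\sD_N(R)\le D(\delta)$.
\end{itemize}
\end{bigthm}

The function $R(\delta)$ decreases continuously and strictly to $0$, and $D(\delta)$ is nondecreasing (Proposition \ref{potential}). Hence $\sD_N(R(\delta))\to D(\delta)$ at every continuity point of $D$. If $R(0+)<\infty$, then \eqref{def-R} forces $D(0+)=0$, and $\sD_N(R)\to0$ for $R\ge R(0+)$. Theorem \ref{thmA} thus identifies $\sD(R):=\lim_N\sD_N(R)$ for all but countably many $R$.

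Formula \eqref{def-R} is Tanaka's formula for the observation $\hat y=y+\sqrt\delta\,\xi'$, where $\xi'$ is white Gaussian noise. Indeed, $R(\delta)$ is the limit of $I(y;\hat y\mid\Phi)/N$. White noise is the traditional heuristic model for quantization error, and Theorem \ref{thmA} says that it is the exact optimum. The lower bound applies to all noise-shaping schemes and to all vector quantizers, with or without further encoding of the output. The signal need not be sparse, so the theorem covers compressible signals as well as measurement noise, the two extensions raised at the end of \cite{GPSY}.

For sparse signals, the cost of universality at high rates depends on the oversampling ratio alone.

\begin{bigthm}\label{thmB}
Let $0<p\le 1$. Suppose that $X=0$ with probability $1-p$, and that otherwise $X$ is drawn from a density with finite variance and finite differential entropy $h$. Let $\sigma=0$ and $\lambda:=\alpha/p>1$. Then, as $R\to\infty$,
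\begin{equation}\label{high-rate}
\sD(R)=(1+o(1))\ \frac1e\Big(\frac{\lambda}{\lambda-1}\Big)^{\lambda}\cdot\frac{p}{2\pi e}\exp\Big(2h+\frac{2(H(p)-R)}{p}\Big),
\end{equation}
where $H(p)=-p\log p-(1-p)\log(1-p)$.
\end{bigthm}

The expression after the dot is the known high-rate form of Shannon's distortion-rate function of $X$ \cite{RB,GLZ}, which is the error of the best encoder with direct access to $x$. Withholding both $x$ and $\Phi$ from the encoder therefore multiplies the error by $e^{-1}(1-1/\lambda)^{-\lambda}$. This factor is $4/e$ for $m=2k$ and tends to $1$ as $\lambda\to\infty$. It contains no term such as $\log(N/k)$.

The main work is the lower bound, which has three parts:
\begin{enumerate}
\item {\bf A formula for arbitrary cells.} After a negligible refinement of the quantizer, the information carried by a cell depends on it only through one concave function, which measures how much of a Gaussian cloud of given width falls into the cell (Theorem \ref{formula}).
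\item {\bf Extremality of white noise.} This function satisfies a differential inequality which is an equality for the additive Gaussian channel. A single-crossing argument converts the inequality into a bound on the error.
\item {\bf Removal of the measurement noise.} Hiding a few columns of $\Phi$ from the decoder creates artificial noise. We show that this is harmless unless $x$ can be recovered almost perfectly.
\end{enumerate}
The first part uses the adaptive interpolation method of Barbier and Macris \cite{BM}, as developed for generalized linear models in \cite{BKMMZ}, together with Mourrat's Hamilton--Jacobi viewpoint \cite{Mourrat}. What is new there is that the channel has no product structure at all. The differential inequality in the second part is the one behind Costa's entropy power inequality \cite{Costa} and the single-crossing property in \cite{GWSV}. The upper bound is Wyner--Ziv coding \cite{WZ} with $\Phi$ as side information. It is not computationally efficient.

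Section \ref{sec-back} collects background material. Section \ref{sec-cell} proves the formula for a single cell, and Section \ref{sec-lower} derives the lower bound. The matching quantizer is constructed in Section \ref{sec-upper}. Theorem \ref{thmB} is proved in Section \ref{sec-sparse}, and Section \ref{sec-ext} discusses what remains open.

\section{Background on Gaussian channels}\label{sec-back}

Throughout, $\|\cdot\|$ is the Euclidean (for matrices, Frobenius) norm, and $C$ denotes constants that do not depend on $N$.

\subsection*{Information and estimation}
Let $z$ be a random vector of finite variance, $\cG$ a $\sigma$-algebra, and $B$ a standard Brownian motion independent of both. Let $\Sigma_t$ be the covariance matrix of $z$ given $\cG$ and $tz+B_t$, and set $M(t):=\E\,\mathrm{tr}\,\Sigma_t$. Then \cite{GSV,PP}
\begin{equation}\label{immse}
\frac{d}{dt}I(z;tz+B_t\mid\cG)=\frac12M(t),\qquad M'(t)=-\E\|\Sigma_t\|^2 .
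\end{equation}
We use the second identity only when $z$ has all moments. Since $M$ is nonincreasing,
\begin{equation}\label{sandwich}
\frac t2M(t)\le I(z;tz+B_t\mid\cG)\le\frac t2M(0).
\end{equation}
In particular, $I(\gamma)$ is concave, with $2I'(\gamma)=\mmse(\gamma)\in(0,\rho)$ for $\gamma>0$.

The following standard facts will be used repeatedly.
\begin{itemize}
\item[(F1)] A log-likelihood ratio $\iota=\log(dP/dP')$ satisfies $P(\iota\le-r)\le e^{-r}$. Hence $\E_P\,\iota_+\le\E_P\,\iota+1$ and $\E_P|\iota|\le\E_P\,\iota+2$.
\item[(F2)] If $q$ takes at most $e^{RN}$ values and $\P(q\mid\cG)$ is the conditional probability of the value that occurs, then $-\log\P(q\mid\cG)$ exceeds $RN+r$ with probability at most $e^{-r}$.
\item[(F3)] (Poincar\'e inequality.) If $g$ is a Gaussian vector whose covariance is at most the identity, then $\mathrm{Var}\,F(g)\le\E\|\nabla F(g)\|^2$.
\item[(F4)] (Hypercontractivity \cite{Nelson}.) If $g,g'$ are jointly Gaussian standard vectors with cross-covariance $c\,\mathrm{Id}$ and $|c|\le r\le 1$, then $\E F(g)F(g')\le\|F\|_{L^{1+r}}^2$ for $F\geq 0$.
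\end{itemize}

\subsection*{The variational formula}
For a continuous function $\varphi$ on $[\sigma^2,\sigma^2+\rho]$ and $\gamma,t\ge0$, define
\begin{equation}\label{def-P}
\varphi^*(\gamma):=\max_{0\le s\le\rho}\Big\{\varphi(\sigma^2+s)-\frac{\gamma s}2\Big\},\qquad
F_\varphi(t):=\inf_{\gamma\ge0}\big\{I(t+\gamma)+\varphi^*(\gamma)\big\}.
\end{equation}
If $\varphi$ is Lipschitz, then $\varphi^*$ is constant for large $\gamma$, so the infimum is attained. White noise corresponds to
$$\varphi_\delta(w):=\frac\alpha2\log\Big(1+\frac w\delta\Big).$$
We write $F_\delta:=F_{\varphi_\delta}$, and $\gamma_\delta(t)$ for the largest minimizer in \eqref{def-P} when $\varphi=\varphi_\delta$.

\begin{prop}\label{potential}
\begin{itemize}
\item[\rm(i)] $R(\delta)=F_\delta(0)$ and $D(\delta)=\mmse(\gamma_\delta(0))$.
\item[\rm(ii)] As functions of $(\alpha,\sigma,\delta,t)$, $F_\delta(t)$ is continuous and $\gamma_\delta(t)$ is upper semicontinuous.
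\item[\rm(iii)] If $\delta'<\delta$, then $R(\delta')>R(\delta)$, and every minimizer for $F_{\delta'}(0)$ is at least $\gamma_\delta(0)$. Also $R(\delta)\to0$ as $\delta\to\infty$.
\end{itemize}
\end{prop}

\begin{proof}
The maximum defining $\varphi_\delta^*(\gamma)$ is attained only at $s_\delta(\gamma)$, the point of $[0,\rho]$ nearest to $\alpha/\gamma-\delta-\sigma^2$, and $(\varphi_\delta^*)'=-s_\delta/2$. Thus $I+\varphi_\delta^*$ has derivative $(\mmse-s_\delta)/2$, which is negative for small $\gamma>0$. Every minimizer therefore satisfies $s_\delta(\gamma)=\mmse(\gamma)\in(0,\rho)$, and the substitution $\gamma=\alpha/(\delta+\sigma^2+s)$ gives (i).

Part (ii) holds because the objective is jointly continuous and all minimizers lie in $[0,\alpha/\delta]$.

For (iii), note that $\varphi_\delta^*(\gamma)<\varphi_{\delta'}^*(\gamma)$ whenever $s_{\delta'}(\gamma)>0$. This applies at a minimizer for $\delta'$ and gives $R(\delta)<R(\delta')$. Next, $s_{\delta'}\ge s_\delta$, with strict inequality near $\gamma_\delta(0)$. So $\varphi_{\delta'}^*-\varphi_\delta^*$ is strictly larger at any $\gamma<\gamma_\delta(0)$ than at $\gamma_\delta(0)$, and no such $\gamma$ is a minimizer for $\delta'$. Finally, $R(\delta)\le\varphi_\delta(\sigma^2+\rho)\to0$.
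\end{proof}

\subsection*{Signals of constant norm}
From now on, $Y_t:=tx+B_t$ is an auxiliary observation of the signal. We call a sequence of laws $\mu_N$ for $x\in\R^N$ {\em admissible} if each $\mu_N$ is uniform on an orbit of a group of coordinate permutations, and
$$\frac{\|x\|^2}N\to\rho,\qquad I_N(t):=\frac1NI(x;Y_t)\to I(t)\quad\mbox{for all }t\ge0 .$$
Admissible laws arise from i.i.d.\ signals when the entries are revealed but their order is not.

\begin{lemma}\label{multiset}
Let $x$ have i.i.d.\ entries distributed as $X$, and let $T$ be the multiset of these entries.
\begin{itemize}
\item[\rm(i)] If $A$ is a random matrix with $\E\|Az\|^2\le C\|z\|^2$ for all $z$, $g$ is standard Gaussian, and $x,A,g$ are independent, then $I(T;Ax+g\mid A)=o(N)$.
\item[\rm(ii)] There are sets of ``typical'' values of $T$, of probability tending to $1$, such that the conditional laws of $x$ along any sequence of typical values are admissible.
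\end{itemize}
\end{lemma}

The proof is in Appendix \ref{app}. For admissible laws, the information density of $x$ and $Y_t$ is
\begin{equation}\label{def-cI}
\cI(t):=-\log\int e^{\langle Y_t,z-x\rangle}\,d\mu_N(z).
\end{equation}
By symmetry its mean given $x$ is $NI_N(t)$, and by (F3) its variance is at most $CtN$.

\section{The information carried by a quantization cell}\label{sec-cell}

In this section, $x$ has an admissible law $\mu_N$, $m/N\to\alpha$, and the noise level in \eqref{model} is $\sigma_N\to\sigma>0$. In computations at fixed $N$, we write $\rho$ for $\|x\|^2/N$ and $\sigma$ for $\sigma_N$. Set $v:=\rho+\sigma^2$. Then $y\sim\G(0,v\,\mathrm{Id})$ is independent of $x$.

\subsection{Partial knowledge of the measurement matrix}
Let $\theta=(a,w,t)$ with $0\le a\le1$, $w>0$, $t\ge0$ and $b:=v-a\rho-w\ge0$. We realize $y$ as
\begin{equation}\label{interp}
y=\Phi_ax+V_b+W_w,
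\end{equation}
where $\Phi_a$, $V_b$, $W_w$ are independent, with i.i.d.\ centered Gaussian entries of variance $a/N$, $b$, $w$, respectively. The observer knows $\cG_\theta:=(\Phi_a,V_b,Y_t)$. The actual decoder corresponds to $\theta=(1,\sigma^2,0)$. For $L>0$, let $\Theta_L$ be the set of parameters with $w\ge1/L$ and $t\le L$.

Write $\theta'\preceq\theta$ if $a'\le a$, $b'\le b$ and $t'\le t$. In this case, regarding $\Phi_a$, $V_b$ and $B_t$ as Brownian motions, we can realize both models with the same $(x,y)$ in such a way that $\cG_{\theta'}$ is obtained from $\cG_\theta$ by independent randomization. This works because $(\Phi_a-\Phi_{a'})x$ is a Gaussian vector independent of $x$.

A {\em cell} is a measurable function $\chi:\R^m\to[0,1]$ with $\E\chi(y)>0$. The main examples are indicators of the level sets of a quantizer. Let $\P_\chi$ be the probability measure with density $\chi(y)/\E\chi(y)$, and $\E_\chi$ its expectation. The law of $(x,B)$ is the same under $\P_\chi$ as under $\P$. Put $p_w(z):=\E\chi(z+W_w)$, let $\nu$ be the law of $x$ given $Y_t$, and define
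\begin{equation}\label{def-H}
\cH(\theta):=-\log\E[\chi(y)\mid\cG_\theta]=-\log\int p_w(\Phi_az+V_b)\,d\nu(z),\qquad
f(\theta):=\frac1N\E_\chi\cH(\theta)+I_N(t).
\end{equation}
With $\mathcal Z:=e^{-\cH(\theta)}$, we have $\E_\chi\cH=-\E[\mathcal Z\log\mathcal Z]/\E\mathcal Z$. Jensen's inequality gives
\begin{equation}\label{jensen}
0\le\E_\chi\cH(\theta)\le-\log\E\chi(y).
\end{equation}
The {\em profile} of the cell is $\varphi_N(w):=f(0,w,0)$ for $0<w\le v$, extended by a constant for $w>v$. It depends on $\chi$ and $v$, and not otherwise on the signal.

A sequence of cells $\chi=\chi_N$ is {\em regular} if
\begin{itemize}
\item[(R1)] $\E\chi(y)\ge e^{-KN}$ for some constant $K$;
\item[(R2)] $\E_\chi\|y\|^2=vm+o(N)$;
\item[(R3)] $\int_{\Theta_L}\E_\chi|\cH(\theta)-\E_\chi\cH(\theta)|\,d\theta=o(N)$ for every $L$.
\end{itemize}

Under $\P_\chi$, the law of $x$ given $\cG_\theta$ is proportional to $p_w(\Phi_az+V_b)\,d\nu(z)$. Let $\bar x$ be its mean and $x'$ a conditionally independent copy of $x$. Define
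$$s(\theta):=\frac1N\E_\chi\|x-\bar x\|^2\in[0,\rho],\qquad u:=\nabla\log p_w(\Phi_ax+V_b),$$
and define $u'$ in the same way from $x'$. By the remark on $\preceq$, the function $s$ is nondecreasing in $w$ and nonincreasing in $t$.

\begin{prop}\label{derivs}
The function $f$ is smooth, and
\begin{equation}\label{eq-derivs}
\partial_tf=\frac s2,\qquad\partial_wf=\frac{\E_\chi\langle u,u'\rangle}{2N},\qquad
\partial_af=\frac1{2N}\,\E_\chi\Big[\frac{\|x-x'\|^2}{2N}\,\langle u,u'\rangle\Big].
\end{equation}
Moreover,
\begin{equation}\label{grad}
\|\nabla\log p_w\|^2\le\frac2w\log\frac1{p_w}.
\end{equation}
In particular, (R1) implies $\E_\chi\|u\|^4\le CN^2/w^2$.
\end{prop}

\begin{proof}
The function $p_w$ is positive and smooth, its derivatives are bounded, and those of $\log p_w$ grow at most polynomially. Since $\mu_N$ has finite support, we may differentiate and integrate by parts any number of times.

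By Bayes' rule, $N(f(a,w,t)-f(a,w,0))$ equals $I(x;Y_t\mid\Phi_a,V_b)$ computed under $\P_\chi$. The first identity thus follows from \eqref{immse}.

For the other two, work under $\P$ and condition on $Y_t$. Let $z_i$ be the points of the support of $\mu_N$ and $\nu_i$ their weights under $\nu$. The vectors $g_i:=\Phi_az_i+V_b$ are jointly Gaussian with cross-covariances $c_{ij}\,\mathrm{Id}$, where
$$c_{ij}=v-w-a\frac{\|z_i-z_j\|^2}{2N}.$$
Let a dot denote $\partial_a$ or $\partial_w$. Gaussian integration by parts and the heat equation $\partial_wp_w=\frac12\nabla^2p_w$, where $\nabla^2$ is the Laplacian, show that the derivative of $\E[\mathcal Z\log\mathcal Z]$ is
$$\frac12\E\sum_{i,j}\dot c_{ij}\nu_i\nu_j\frac{\langle\nabla p_w(g_i),\nabla p_w(g_j)\rangle}{\mathcal Z}
+\frac12\E\Big[(1+\log\mathcal Z)\sum_i(\dot c_{ii}+\dot w)\,\nu_i\nabla^2p_w(g_i)\Big].$$
The second term vanishes because $c_{ii}=v-w$. Dividing by $-N\E\mathcal Z$ gives \eqref{eq-derivs}.

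To prove \eqref{grad}, consider the probability measure with density $\chi(z+\sqrt w\,\cdot)/p_w(z)$ with respect to the standard Gaussian. Its mean is $\sqrt w\,\nabla\log p_w(z)$. Its relative entropy is at most $\log(1/p_w(z))$, and at least half the squared norm of the mean. The last claim follows from $\P_\chi(p_w(\Phi_ax+V_b)\le e^{-r})\le e^{KN-r}$.
\end{proof}

\subsection{The profile of a cell}
The next result says that at each scale $w$, a cell acts like white noise of some level $\vartheta(w)$, and that this level can only grow with the scale.

\begin{prop}\label{profile}
Every regular sequence of cells has a subsequence along which $\varphi_N$ converges locally uniformly on $(0,\infty)$. Any such limit $\varphi$ is nonnegative and satisfies
\begin{equation}\label{eq-profile}
\varphi'(w)=\frac{\alpha}{2(w+\vartheta(w))}\quad\mbox{for a.e. }w\in(0,v),
\end{equation}
where $\vartheta:(0,v)\to[0,\infty]$ is nondecreasing. In particular, $\varphi$ is concave and nondecreasing.
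\end{prop}

\begin{proof}
By \eqref{jensen} and Proposition \ref{derivs}, the $\varphi_N$ are nonnegative, bounded and locally Lipschitz, uniformly in $N$. This gives the convergent subsequence.

Take $a=0$. Then $u=u'=\E_\chi[y-V_b\mid V_b]/w$. Given $y$, the vector $V_b$ is Gaussian with mean $(b/v)y$ and covariance $(bw/v)\,\mathrm{Id}$, so (R2) gives $\E_\chi\|y-V_b\|^2=wm+o(N)$. With $M:=\frac1m\E_\chi\|y-\E_\chi[y\mid V_b]\|^2$, we obtain
$$\varphi_N'(w)=\frac m{2N}\,\frac{w-M}{w^2}+o(1)=\frac\alpha2\,\frac{k_N(w)}{1+wk_N(w)}+o(1),\qquad k_N(w):=\frac1M-\frac1w .$$
Now $V_b$ is a Gaussian observation of $y$ with signal-to-noise ratio $r=1/w-1/v$. By \eqref{immse} and the Cauchy--Schwarz inequality, $dM/dr\le-M^2$. So $1/M-r$ is nondecreasing in $r$, which means that $k_N$ is nonincreasing in $w$. By (R2), $k_N(v)\ge-o(1)$. By Helly's selection theorem, a further subsequence of $k_N$ converges pointwise to a nonincreasing function $k$ with values in $[0,\infty]$. Dominated convergence gives \eqref{eq-profile} with $\vartheta=1/k$.
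\end{proof}

\subsection{A formula for the information}

\begin{lemma}\label{pde}
For a regular sequence of cells, the function $\mathcal E:=\partial_af-s\,\partial_wf$ satisfies $\int_{\Theta_L}|\mathcal E|\,d\theta\to0$ for every $L$.
\end{lemma}

\begin{proof}
Let $\zeta:=\|x-x'\|^2/(2N)-s(\theta)$. By Proposition \ref{derivs}, $|\mathcal E|\le C(\E_\chi\zeta^2)^{1/2}$ on $\Theta_L$. Since $|\zeta|\le2\rho$, it suffices to show that $\int_{\Theta_L}\E_\chi|\zeta|\to0$. Fix $(a,w)$ and indicate the dependence on $t$ by a subscript. With $d_t:=\|x-\bar x_t\|^2/N$, and $d'_t$ defined from $x'$,
$$\zeta=\frac{d_t+d'_t}2-s_t-\frac{\langle x-\bar x_t,x'-\bar x_t\rangle}N .$$
By \eqref{immse}, the last term has second moment $-\partial_ts_t/N$, whose integral over $t$ is at most $\rho/N$. It remains to show that $d_t$ concentrates around its mean $s_t$.

From \eqref{def-cI} and \eqref{def-H},
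$$\mathcal F_t:=\cH(a,w,t)+\cI(t)=-\log\int e^{\langle Y_t,z-x\rangle}p_w(\Phi_az+V_b)\,d\mu_N(z).$$
It\^o's formula gives, for $0<\epsilon\le1$,
$$\mathcal F_{t+\epsilon}-\mathcal F_t=\frac N2\int_t^{t+\epsilon}d_r\,dr+\int_t^{t+\epsilon}\langle x-\bar x_r,dB_r\rangle .$$
The stochastic integral has variance $O(N)$. By (R3) and the variance bound for $\cI$, the average $\frac1\epsilon\int_t^{t+\epsilon}d_r\,dr$ therefore differs from its mean by $o(1)$ in $L^1(\P_\chi\otimes d\theta)$. On the other hand, $\bar x_r$ is a martingale, so $\E_\chi\|\bar x_r-\bar x_t\|^2=N(s_t-s_r)$ for $r\geq t$. Hence
$$\E_\chi|d_r-d_t|\le4\sqrt{\rho\,(s_t-s_{t+\epsilon})}\qquad(t\le r\le t+\epsilon).$$
The integral of the right side over $t\in[0,L]$ is at most $4\rho\sqrt{L\epsilon}$. Thus $\int_{\Theta_L}\E_\chi|d_t-s_t|\le C\sqrt\epsilon+o(1)$, and $\epsilon$ is arbitrary.
\end{proof}

\begin{thm}\label{formula}
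Let a regular sequence of cells have limiting profile $\varphi$. Then for every $t\ge0$,
$$f(1,\sigma_N^2,t)\to F_\varphi(t).$$
\end{thm}

\begin{proof}
Fix $0<\epsilon<\sigma^2/4$ and a smooth nonincreasing function $g:[0,\infty)\to[0,\infty)$. For $(w_0,t_0)$ in the square $S:=[\sigma^2-2\epsilon,\sigma^2-\epsilon]\times[t+\epsilon,t+2\epsilon]$, solve
$$\frac{dw_r}{dr}=s(\theta_r),\qquad\frac{dt_r}{dr}=g(s(\theta_r)),\qquad\theta_r:=(1-r,w_r,t_r),\qquad0\le r\le1 .$$
Since $0\le s\le\rho$, the path stays in a fixed $\Theta_L$ and satisfies $b\ge\epsilon$. The divergence of the vector field is $\partial_ws+g'(s)\,\partial_ts\ge0$. So for each $r$, the map $(w_0,t_0)\mapsto(w_r,t_r)$ is injective with Jacobian at least $1$. By Lemma \ref{pde},
$$\int_S\int_0^1|\mathcal E(\theta_r)|\,dr\,dw_0\,dt_0\le\int_{\Theta_L}|\mathcal E|\,d\theta\to0 .$$
Choose a starting point, depending on $N$, for which $\int_0^1|\mathcal E(\theta_r)|\,dr\to0$. Along its path, $\frac d{dr}f(\theta_r)=-\mathcal E+\frac12s\,g(s)$. At the end of the path, $f(0,w_1,t_1)=\varphi_N(w_1)+I_N(t_1)$, because $\cH$ does not depend on $Y_t$ when $a=0$. By Proposition \ref{derivs}, $f$ is Lipschitz on $\{w\ge\sigma^2/2\}$ uniformly in $N$. We conclude that
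\begin{equation}\label{sumrule}
f(1,\sigma_N^2,t)=\varphi\Big(\sigma^2+\int_0^1s\,dr\Big)+I\Big(t+\int_0^1g(s)\,dr\Big)-\frac12\int_0^1s\,g(s)\,dr+O(\epsilon)+o(1),
\end{equation}
where $s=s(\theta_r)$ and the constant in $O(\epsilon)$ does not depend on $g$.

Note that $\varphi$ is constant beyond $\sigma^2+\rho$, so the maximum defining $\varphi^*$ may be taken over all $s\ge0$. With $g$ equal to a constant $\gamma$, \eqref{sumrule} gives $\limsup f(1,\sigma_N^2,t)\le I(t+\gamma)+\varphi^*(\gamma)+O(\epsilon)$.

For the opposite bound, choose a smooth, concave, nondecreasing $\tilde\varphi$ within $\epsilon$ of $\varphi$ on $[\sigma^2,\infty)$, and take $g(s):=2\tilde\varphi'(\sigma^2+s)$. Then $\varphi(\sigma^2+s)-\frac12s\,g(s)\ge\varphi^*(g(s))-2\epsilon$ for all $s\ge0$. Since $\varphi$ and $I$ are concave, the first three terms on the right of \eqref{sumrule} add up to at least
$$\int_0^1\Big(\varphi(\sigma^2+s)+I(t+g(s))-\frac12s\,g(s)\Big)dr\ge F_\varphi(t)-2\epsilon .$$
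Letting $\epsilon\to0$ completes the proof.
\end{proof}

\section{Error lower bound for universal quantizers}\label{sec-lower}

\subsection{Noisy measurements}
We keep the assumptions of Section \ref{sec-cell}. The cells of a quantizer need not be regular, since a cell can be a union of pieces of quite different shapes. However, $o(N)$ extra bits suffice to separate the pieces.

\begin{lemma}\label{refine}
Let $Q=Q_N$ be quantizers with at most $e^{RN}$ values. There are refinements $Q'$ with at most $e^{RN+o(N)}$ values, and families of their cells with total probability $1-o(1)$, such that every sequence of cells from these families is regular and satisfies $\E\chi(y)\ge e^{-RN-o(N)}$.
\end{lemma}

\begin{proof}
Let $q=Q(y)$, $\cH_q(\theta):=-\log\P(q\mid\cG_\theta)$, and $h_\theta(y):=\E[\cH_q(\theta)\mid y]$. Thus $\cH_q$ is the function \eqref{def-H} for the cell that contains $y$. Define $u$ using the same cell. Fix $L$. On $\Theta_L$, \eqref{grad} gives $\E\|u\|^2\le2LH(q)\le CN$.

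We first show that $\cH_q(\theta)$ is essentially a function of $y$. Normalize the entries of $\Phi_a$, $V_b$ and $B_t$ to unit variance. Given $(x,y)$, they are jointly Gaussian with covariance at most the identity. Differentiating \eqref{def-H} with the cell held fixed, we find that the expected squared gradients with respect to these three groups of variables are at most $\rho\,\E\|u\|^2$, $v\,\E\|u\|^2$ and $4t\rho N$. By symmetry, $\E[\cH_q\mid x,y]$ does not depend on $x$. Hence (F3) gives
\begin{equation}\label{var}
\E\,(\cH_q(\theta)-h_\theta(y))^2\le CN .
\end{equation}

Next, $h_\theta$ varies slowly with $\theta$. Averaging \eqref{eq-derivs} over the cells shows that $\E\cH_q(\theta)$ is $CN$-Lipschitz on $\Theta_L$. If $\theta'\preceq\theta$, then $\cH_q(\theta')-\cH_q(\theta)$ is a log-likelihood ratio, so (F1) gives
\begin{equation}\label{slow}
\E\,|h_\theta(y)-h_{\theta'}(y)|\le CN\|\theta-\theta'\|+C .
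\end{equation}
The same bound holds for all $\theta,\theta'\in\Theta_L$, by comparing both with their minimum in the coordinates $(a,b,t)$.

Now fix $\epsilon>0$ and a finite $\epsilon$-net of $\Theta_L$. Let $q'$ consist of $q$, the values $\min\{h_\theta(y),(R+1)N\}$ for $\theta$ in the net, rounded to multiples of $\epsilon N$, and one bit telling whether $|\|y\|^2-vm|\le N^{2/3}$. The added data take a bounded number of values. Therefore the nonnegative variable $\cH_{q'}(\theta)-\cH_q(\theta)$ has bounded mean. By (F2), the truncation changes $h_\theta$ by $O(1)$ in mean. Together with \eqref{var} and \eqref{slow}, this shows that $\cH_{q'}(\theta)$ is within $C\epsilon N+o(N)$ in $L^1$ of a function of $q'$, uniformly on $\Theta_L$.

Let $L\to\infty$ and $\epsilon\to0$ sufficiently slowly with $N$, with $\epsilon$ small in terms of $L$. We obtain refinements with $e^{RN+o(N)}$ values for which (R3) holds on average over the cells. By Markov's inequality, (R3) holds uniformly for a family of cells of probability $1-o(1)$. Finally, discard the cells outside the shell $|\|y\|^2-vm|\le N^{2/3}$, and those whose probability is less than $1/N$ times the reciprocal of the number of cells.
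\end{proof}

The following comparison is the reason that white noise is optimal.

\begin{lemma}\label{compare}
Let $\varphi$ be as in Proposition \ref{profile}, and suppose that $F_\varphi(t)<F_\delta(t)$. Then every minimizer $\gamma_*$ for $F_\varphi(t)$ satisfies $\gamma_*\le\gamma_\delta(t)$.
\end{lemma}

\begin{proof}
By \eqref{eq-profile}, the derivative of $d:=\varphi-\varphi_\delta$ has the sign of $\delta-\vartheta(w)$. So $d$ is first nondecreasing and then nonincreasing on $(0,v]$. Since $d(0+)\ge0$, it follows that $d$ is nonincreasing to the right of any point where it is negative.

Let $c:=\varphi^*(\gamma_*)-\varphi_\delta^*(\gamma_*)$. Then $c\le F_\varphi(t)-F_\delta(t)<0$. Let $s_1$ attain the maximum in $\varphi_\delta^*(\gamma_*)$. Then $d(\sigma^2+s_1)\le c<0$, and hence $d(\sigma^2+s)\le c$ for $s_1\le s\le\rho$. Take any $\gamma\le\gamma_*$. For $s\ge s_1$ we get $\varphi(\sigma^2+s)-\gamma s/2\le\varphi_\delta^*(\gamma)+c$. For $s\le s_1$,
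$$\varphi(\sigma^2+s)-\frac{\gamma s}2\le\varphi^*(\gamma_*)+\frac{(\gamma_*-\gamma)s_1}2=c+\varphi_\delta(\sigma^2+s_1)-\frac{\gamma s_1}2\le\varphi_\delta^*(\gamma)+c .$$
Thus $\varphi^*(\gamma)\le\varphi_\delta^*(\gamma)+c$, and
$$I(t+\gamma)+\varphi_\delta^*(\gamma)\ge F_\varphi(t)-c=I(t+\gamma_*)+\varphi_\delta^*(\gamma_*).$$
Since this holds for all $\gamma\le\gamma_*$, some minimizer for $F_\delta(t)$ is at least $\gamma_*$.
\end{proof}

\begin{thm}\label{noisy}
Under the assumptions of Section \ref{sec-cell}, let $q=Q(y)$ take at most $e^{RN}$ values, and let $t>0$ satisfy $R+I(t)<R(\delta)$. Then
$$\liminf_{N\to\infty}\frac1NI(x;Y_t\mid q,\Phi)\ge\frac t2\,\mmse\big(t+\gamma_\delta(t)\big).$$
\end{thm}

\begin{proof}
Refining $q$ can only decrease the left side, since $Y_t$ is independent of $(y,\Phi)$ given $x$. So we may replace $Q$ by the quantizer $Q'$ of Lemma \ref{refine}. The normalized information is then the average over its cells of the nonnegative quantity $f(1,\sigma_N^2,t)-f(1,\sigma_N^2,0)$. It suffices to bound this quantity along an arbitrary sequence of cells from the families in that lemma.

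Pass to a subsequence with a limiting profile $\varphi$. By Theorem \ref{formula} and \eqref{jensen},
$$F_\varphi(t)\le R+I(t)<R(\delta)\le F_\delta(t).$$
Let $\gamma_*$ be a minimizer for $F_\varphi(t)$. The quantity in question converges to
$$F_\varphi(t)-F_\varphi(0)\ge I(t+\gamma_*)-I(\gamma_*)\ge\frac t2\,\mmse(t+\gamma_*),$$
and $\gamma_*\le\gamma_\delta(t)$ by Lemma \ref{compare}.
\end{proof}

\subsection{Noiseless measurements}
When $\sigma=0$, the quantizer may use arbitrarily fine digits of $y$, and \eqref{grad} gives no control. Fine digits can really matter. If $X$ is discrete and the rate exceeds its entropy, then a random hash of $y$ determines $x$, while the slightest noise makes the hash useless. The next lemma shows that nothing of this kind happens at lower rates.

Let $n$ be even, and split the coordinates into $n$ blocks of size $N/n+O(1)$. For a set $J$ of blocks, let $x_J$ and $\Phi_J$ denote the corresponding entries and columns, and $\Phi^{J}$ the remaining columns.

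\begin{lemma}\label{hide}
Let $\sigma=0$, and let the blocks of $x$ be independent with admissible laws. Let $q=Q(y)$ take at most $e^{RN}$ values, and suppose that $R+I(t)<I(\gamma_0)$ for some $\gamma_0$. Then
$$\limsup_{N\to\infty}\frac1N\min_{1\le j\le n}\Big(H(q\mid\Phi^{j},Y_t)-H(q\mid\Phi,Y_t)\Big)\le\frac C{\sqrt n},$$
where $C$ does not depend on $n$.
\end{lemma}

\begin{proof}
Choose $\eta\in(0,1)$ with $R+I(t)<I(\gamma_0)-10\gamma_0\eta\rho$. Let $x'$ be a conditionally independent copy of $x$ given $(q,\Phi,Y_t)$. Call block $j$ {\em ambiguous} if $|\langle x_j,x'_j\rangle|\le(1-\eta)\|x_j\|^2$.

\smallskip
{\em Step 1: with probability $1-o(1)$, at least $\eta n$ blocks are ambiguous.} The law $\mu_N$ of $x$ is admissible. Restricting the integral in \eqref{def-cI} to the ball $\mathcal B$ of radius $2r$ about $x$ and using Jensen's inequality, we get $NI_N(\gamma_0)\le-\log\mu_N(\mathcal B)+2\gamma_0r^2$. Hence every ball of radius $r=\sqrt{5\eta\rho N}$ has $\mu_N$-measure at most $\exp(-N(I(\gamma_0)-10\gamma_0\eta\rho-o(1)))$.

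If fewer than $\eta n$ blocks are ambiguous, then $x'$ lies in one of $2^n$ such balls, whose centers are obtained from $x$ by changing the signs of some blocks. Now consider the density of the posterior law with respect to $\mu_N$. Its value at $x$ is $e^{\cI(t)}/\P(q\mid\Phi,Y_t)$. By (F2), this is at most $\exp(N(R+I(t)+o(1)))$ with probability $1-o(1)$, and the same holds at $x'$. Given $(x,q,\Phi,Y_t)$, the posterior mass of the points in the $2^n$ balls that obey this density bound is exponentially small, by the choice of $\eta$. This proves the claim.

\smallskip
{\em Step 2: ambiguous columns can be hidden.} Let $\epsilon>0$ and $\kappa:=\epsilon\eta/24$. For a set $J$ of blocks, define
$$\iota_J:=\log\frac{\P(q\mid\Phi,Y_t)}{\P(q\mid\Phi^J,Y_t)}.$$
We claim that
\begin{equation}\label{step2}
\P\Big(\iota_J\ge\epsilon N,\ |\langle x_J,x'_J\rangle|\le(1-\tfrac\eta3)\|x_J\|^2\Big)\le\frac{2I(x_J;q\mid\Phi,Y_t)}{\kappa N}+o(1).
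\end{equation}
Given $Y_t$, the blocks of $x$ are independent. Let $\nu_J$ be the conditional law of $x_J$. Fix $(\Phi^J,Y_t)$. For a possible message $k$ and $g\in\R^m$, let $P_k(g)$ be the conditional probability that $Q(\Phi^Jx_{J^c}+g)=k$. Put
$$Z_k:=\int P_k(\Phi_Jz)\,d\nu_J(z)=\P(q=k\mid\Phi,Y_t),\qquad\bar Z_k:=\P(q=k\mid\Phi^J,Y_t).$$
All $z$ in the support of $\nu_J$ have the same norm, so $P_k(\Phi_Jz)$ has mean $\bar Z_k$ over $\Phi_J$ for each such $z$. Given $(\Phi,Y_t)$, the triple $(q,x_J,x'_J)$ has law
$$\frac{P_k(\Phi_Jz)P_k(\Phi_Jz')}{Z_k}\,d\nu_J(z)\,d\nu_J(z').$$

The log-likelihood ratio $\log(P_q(\Phi_Jx_J)/Z_q)$ has mean $I(x_J;q\mid\Phi,Y_t)$, and the same is true with $x'$ in place of $x$. By (F1) and Markov's inequality, both lie in $[-\kappa N,\kappa N]$ outside an event whose probability is at most the right side of \eqref{step2}. Suppose that they do, and that $\iota_J\ge\epsilon N$. Then both values of $P_q$ are at least $e^{\epsilon N/2}\bar Z_q$, and their geometric mean is at most $e^{\kappa N}Z_q$. So the density above is at most
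$$e^{\kappa N}G_k(\Phi_Jz)\,G_k(\Phi_Jz'),\qquad\mbox{where }\ G_k:=\sqrt{P_k}\ \mathbf 1\{P_k\ge e^{\epsilon N/2}\bar Z_k\}.$$
Under the Gaussian law of $\Phi_Jz$, we have $\|G_k\|_{L^2}^2\le\bar Z_k$, and $G_k$ is supported on a set of measure at most $e^{-\epsilon N/2}$. For pairs $z,z'$ as in \eqref{step2}, (F4) and H\"older's inequality give
$$\E_{\Phi_J}\,G_k(\Phi_Jz)\,G_k(\Phi_Jz')\le\|G_k\|_{L^{2-\eta/3}}^2\le\bar Z_k\,e^{-\epsilon\eta N/12}=\bar Z_k\,e^{-2\kappa N}.$$
Since $\sum_k\bar Z_k=1$, this case has probability at most $e^{-\kappa N}$, and \eqref{step2} follows.

\smallskip
{\em Step 3: averaging over pairs of blocks.} Call block $j$ {\em sensitive} if $\iota_j\ge2\epsilon N$. Let $J=\{j,j'\}$. By (F1), $\iota_J\ge\iota_j-\epsilon N$ with probability $1-o(1)$. The blocks have asymptotically equal norms. So, up to probability $o(1)$, the event in \eqref{step2} occurs whenever $j$ is sensitive and $j'$ is ambiguous.

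By independence, the quantities $I(x_J;q\mid\Phi,Y_t)$ add up to at most $RN$ over any partition into pairs. Their average over all pairs is thus at most $2RN/n$. Let $\beta$ and $\beta'$ be the fractions of sensitive and of ambiguous blocks. Averaging \eqref{step2} over $j\ne j'$ gives
$$\E[\beta\beta']\le\frac1n+\frac{4R}{n\kappa}+o(1).$$
By Step 1, $\E\beta\le C/(n\epsilon)+o(1)$ for $\epsilon\le1$. Since $\iota_j\le-\log\P(q\mid\Phi^j,Y_t)$, (F2) now yields
$$\frac1{nN}\sum_{j=1}^n\E\iota_j\le2\epsilon+(R+1)\,\E\beta+o(1).$$
Here $\E\iota_j$ is the entropy difference in the statement. Take $\epsilon=n^{-1/2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}{\rm(i)}]
Let $R<R(\delta)$, and let $t>0$ be so small that $R+I(t)<R(\delta)$.

Suppose first that $\sigma>0$. Reveal the multiset $T$ to the decoder, which can only reduce the error. By Lemma \ref{multiset}, Theorem \ref{noisy} applies conditionally on any sequence of typical values of $T$. With \eqref{sandwich}, it gives
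\begin{equation}\label{lb}
\liminf_{N\to\infty}\sD_N(R)\ge\mmse\big(t+\gamma_\delta(t)\big).
\end{equation}

Now let $\sigma=0$. Reveal the multisets of all $n$ blocks, and condition on typical values. Taking $s=0$ in \eqref{def-R} shows that $R(\delta)\le I(\alpha/\delta)$, so Lemma \ref{hide} applies. Let $j$ be the minimizing block. We have
$$I(x;Y_t\mid q,\Phi)=I(x;Y_t)-H(q\mid\Phi)+H(q\mid\Phi,Y_t),$$
and the same identity holds with $\Phi^j$ in place of $\Phi$. Since $H(q\mid\Phi)\le H(q\mid\Phi^j)$,
$$I(x;Y_t\mid q,\Phi)\ge I\big(x_{j^c};(Y_t)_{j^c}\mid q,\Phi^j\big)-\frac{CN}{\sqrt n}-o(N).$$
In $y=\Phi^jx_{j^c}+\Phi_jx_j$, the second term is white Gaussian noise, independent of $(x_{j^c},\Phi^j)$. After rescaling, this is an instance of \eqref{model} in dimension about $(1-1/n)N$, with measurement ratio $\alpha n/(n-1)$, noise variance $\rho/(n-1)$ and rate $Rn/(n-1)$. For large $n$, Theorem \ref{noisy} applies to it, by the continuity in Proposition \ref{potential}(ii). Use \eqref{sandwich} and let $n\to\infty$. By the upper semicontinuity of $\gamma_\delta(t)$, we obtain \eqref{lb} again.

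In both cases, let $t\to0$ in \eqref{lb} and use Proposition \ref{potential}(i) and (ii).
\end{proof}

\section{An optimal universal quantizer}\label{sec-upper}

The signal now has i.i.d.\ entries again, and $\sigma\ge0$. We analyze the additive noise model first, and then simulate it with a quantizer.

\subsection*{Additive white noise}
Let $\hat y=y+\sqrt\delta\,\xi'$, where $\xi'$ is an independent standard Gaussian vector. Let $g_\delta$ be the density of $\sqrt\delta\,\xi'$, and $\pi_\Phi$ the density of $\hat y$ given $\Phi$. The following is a variant of known results \cite{RP,BKMMZ}. We derive it from Theorem \ref{formula}, so that no further assumptions on $X$ are needed.

\begin{prop}\label{awgn}
We have $\frac1N\log\big(g_\delta(\hat y-y)/\pi_\Phi(\hat y)\big)\to R(\delta)$ in probability. Moreover, for every $t>0$,
$$\limsup_{N\to\infty}\frac1N\E\,\big\|x-\E[x\mid\hat y,\Phi,Y_t]\big\|^2\le D(\delta).$$
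\end{prop}

\begin{proof}
Condition on a typical $T$. Count half of the added noise as measurement noise, so that Section \ref{sec-cell} applies with $\sigma^2+\delta/2$ in place of $\sigma^2$ and with $v=\rho+\sigma^2+\delta/2$. Conditioning on $\hat y$ then amounts to passing to $\P_\chi$ for the cell $\chi(z)=\exp(-\|z-\hat y\|^2/\delta)$. For this cell,
$$p_w(z)=(1+2w/\delta)^{-m/2}\exp\Big(-\frac{\|z-\hat y\|^2}{\delta+2w}\Big).$$
With probability $1-o(1)$, $\|\hat y\|^2=(v+\delta/2)m+o(N)$. For such $\hat y$, the formulas for Gaussian conditioning give (R1), (R2), and $\E_\chi\|V_b-\hat y\|^2=(w+\delta/2)m+o(N)$ at $a=0$. So the limiting profile is $\varphi(w)=\frac\alpha2\log(1+2w/\delta)+\frac\alpha2$ on $(0,v]$, and
$$\varphi(\sigma^2+\delta/2+s)=\varphi_\delta(\sigma^2+s)+\frac\alpha2\log(2e).$$
Under $\P_\chi$ and given $x$, the normalized entries of $(\Phi_a,V_b,B_t)$ are jointly Gaussian with covariance at most the identity. As in \eqref{var}, $\cH(\theta)$ has variance $O(N)$ on $\Theta_L$, so (R3) holds. By Theorem \ref{formula},
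\begin{equation}\label{gauss-f}
f(1,\sigma^2+\delta/2,t)\to F_\delta(t)+\frac\alpha2\log(2e).
\end{equation}

The density of $\hat y$ given $(\Phi,T)$ is $(\pi\delta)^{-m/2}e^{-\cH}$, with $\cH$ evaluated at $(1,\sigma^2+\delta/2,0)$. Also $\log g_\delta(\hat y-y)=-\frac m2\log(2\pi e\delta)+o(N)$ in probability. This proves the first claim with the density given $(\Phi,T)$ in place of $\pi_\Phi$. By Lemma \ref{multiset}(i) and (F1), the logarithms of the two densities differ by $o(N)$ in mean.

For the second claim, \eqref{gauss-f} gives $\frac1NI(x;Y_t\mid\hat y,\Phi,T)\to F_\delta(t)-F_\delta(0)$. Atypical values of $(T,\hat y)$ are negligible here, because the conditional information is at most $t\|x\|^2/2$ and $\|x\|^2/N$ is uniformly integrable. By Lemma \ref{multiset}(i), dropping $T$ from the conditioning adds only $o(1)$. Finally,
$$F_\delta(t)-F_\delta(0)\le I(t+\gamma_\delta(0))-I(\gamma_\delta(0))\le\frac t2D(\delta),$$
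and the claim follows from \eqref{sandwich}.
\end{proof}

\subsection*{Quantization with binning}
The next lemma is an instance of the Poisson matching technique of Li and Anantharam \cite{LA}.

\begin{lemma}\label{binning}
Let $R>R(\delta)$. Using randomness shared with the decoder, a universal quantizer can generate $\hat y$ with the law above and send one of at most $e^{RN}$ messages, from which a decoder that knows $\Phi$ recovers $\hat y$ with probability $1-o(1)$.
\end{lemma}

\begin{proof}
Let $(c_i,\tau_i)$ be a Poisson process of unit intensity on $\R^m\times(0,\infty)$. Give its points independent labels, uniform on a set of size $\ell=\lfloor e^{RN}\rfloor$. The quantizer selects the point $(\hat y,\tau)$ that minimizes $\tau_i/g_\delta(c_i-y)$, and sends its label. The decoder minimizes $\tau_i/\pi_\Phi(c_i)$ over the points with this label.

The ratios $\tau_i/g_\delta(c_i-y)$ form a Poisson process of unit rate, with independent marks $c_i\sim\G(y,\delta\,\mathrm{Id})$. Hence $\hat y$ has the required law, and the minimal ratio $\omega$ is a standard exponential variable. Given the selected point, the others form a Poisson process of intensity at most one. So the conditional expected number of points that the decoder prefers to the selected one is at most
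$$\frac{\tau}{\ell\,\pi_\Phi(\hat y)}=\frac{\omega\,g_\delta(\hat y-y)}{\ell\,\pi_\Phi(\hat y)}.$$
This tends to $0$ in probability by Proposition \ref{awgn}.
\end{proof}

\subsection*{Reconstruction}
The decoder does not have the auxiliary observation $Y_t$. We let it try a list of guesses, and choose among the results with a few reserved measurements.

\begin{proof}[Proof of Theorem \ref{thmA}{\rm(ii)}]
Let $R>R(\delta)$ and $0<\epsilon<1$. Choose $\delta'<\delta$ with $R(\delta')<R$. By Proposition \ref{potential}(iii), every minimizing $s$ in \eqref{def-R} for $\delta'$ is at most $D(\delta)$. Limits of minimizers are minimizers, so there is $\alpha'<\alpha$ such that the values $R'$ and $D'$ associated with $(\alpha',\delta')$ satisfy $R'<R$ and $D'\le D(\delta)+\epsilon$. Apply Lemma \ref{binning} to the first $\lfloor\alpha'N\rfloor$ measurements, with a rate strictly between $R'$ and $R$. Write $\Phi'$ for these rows and $\hat y$ for the resulting vector.

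By Proposition \ref{awgn}, if $t=t_N\to0$ slowly enough (with $tN\to\infty$), then $\E[x\mid\hat y,\Phi',Y_t]$ has mean squared error at most $(D'+o(1))N$. Let $\hat x(Y_t)$ be its projection onto the ball of radius $\sqrt{2\rho N}$. The decoder's output will always lie in this ball. Since $\|x\|^2/N$ is uniformly integrable, we may then ignore events of probability $o(1)$. In particular, we assume that $x$ lies in the ball and that $\hat y$ is decoded correctly.

Let $d:=\frac1N\E[\|x-\hat x(Y_t)\|^2\mid x,\hat y,\Phi']\le8\rho$. By Markov's inequality, the set
$$A:=\{z\in\R^N:\|x-\hat x(z)\|^2\le(d+\epsilon)N\}$$
has measure at least $c:=\epsilon/(8\rho+\epsilon)$ under $\G(tx,t\,\mathrm{Id})$. By the Cauchy--Schwarz inequality, its measure under $\G(0,t\,\mathrm{Id})$ is at least $c^2e^{-t\|x\|^2}\ge c^2e^{-2\rho tN}$. The decoder draws $\lceil e^{3\rho tN}\rceil$ independent vectors $z_i\sim\G(0,t\,\mathrm{Id})$. With probability $1-o(1)$, one of them lies in $A$.

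Take $m''=\lceil N\sqrt t\,\rceil$ of the unused measurements, $y''=\Phi''x+\sigma\xi''$. With probability $1-o(1)$, $\|y''\|\le C\sqrt{m''}$. The quantizer can therefore describe $y''$ to within $\epsilon\sqrt{m''}$ at a cost of $o(N)$ nats. The decoder outputs the candidate $\hat x(z_i)$ for which $\Phi''\hat x(z_i)$ is nearest to this description. The candidates are independent of $(\Phi'',\xi'')$, and there are $e^{o(m'')}$ of them. By the concentration of chi-square variables, with probability $1-o(1)$,
$$\frac1{m''}\|y''-\Phi''\hat x(z_i)\|^2=\sigma^2+\frac1N\|x-\hat x(z_i)\|^2+o(1)\quad\mbox{for all }i .$$
So the squared error of the output is at most $(d+C\epsilon+o(1))N$. Taking expectations and fixing the shared randomness gives $\limsup_N\sD_N(R)\le D(\delta)+C\epsilon$, where $C$ does not depend on $\epsilon$.
\end{proof}

\section{Sparse signals at high rates}\label{sec-sparse}

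\begin{proof}[Proof of Theorem \ref{thmB}]
Let $X_1$ have the given density, and let $S:=\mathbf 1\{X\ne0\}$. Writing $h(\cdot)$ for differential entropy, we have
$$I(\gamma)=I(S;\sqrt\gamma X+Z)+p\Big(h\big(X_1+Z/\sqrt\gamma\big)+\frac12\log\frac\gamma{2\pi e}\Big).$$
As $\gamma\to\infty$, the first term tends to $H(p)$, because the test $|\sqrt\gamma X+Z|>\gamma^{1/4}$ determines $S$ with vanishing error. Also $h(X_1+Z/\sqrt\gamma)\to h$. Indeed, adding noise cannot decrease differential entropy, and the reverse inequality in the limit follows from lower semicontinuity of relative entropy with respect to a Gaussian. Thus
$$I(\gamma)=\frac p2\log\gamma+c_X+r(\gamma),\qquad c_X:=H(p)+ph-\frac p2\log(2\pi e),\qquad r(\gamma)\to0 .$$
Substitute $s=\delta z$ in \eqref{def-R}. The expression to be minimized becomes
$$\frac p2\log\frac\alpha\delta+c_X+\Big[\frac{\alpha-p}2\log(1+z)-\frac\alpha2\,\frac z{1+z}\Big]+r\Big(\frac\alpha{\delta(1+z)}\Big).$$
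For $\delta\le1$, the last term is bounded on $0\le z\le\rho/\delta$. As $\delta\to0$, it tends to $0$ uniformly for bounded $z$. The bracket tends to infinity with $z$, since $\alpha>p$, and its unique minimum is at $z=p/(\alpha-p)$. Hence $D(\delta)\sim\delta p/(\alpha-p)$, and
$$R(\delta)=\frac p2\log\frac p{D(\delta)}+c_X+\frac\alpha2\log\frac\alpha{\alpha-p}-\frac p2+o(1).$$
Solving for $D(\delta)$ gives the right side of \eqref{high-rate} with $R=R(\delta)$. For large $R$, apply Theorem \ref{thmA} with the two values of $\delta$ for which $R(\delta)=R\pm1/R$. This proves \eqref{high-rate} for both $\liminf_N\sD_N(R)$ and $\limsup_N\sD_N(R)$.
\end{proof}

\section{Remarks on extensions}\label{sec-ext}

\subsection{Many measurements at a fixed rate}
Let $\sigma=0$, put $\delta=\alpha/\gamma$, and let $\alpha\to\infty$. By \eqref{def-R} and Proposition \ref{potential}(i), the optimal curve tends to
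$$R=I(\gamma),\qquad D=\mmse(\gamma).$$
This is the performance of the scalar Gaussian test channel. For centered Gaussian $X$ it coincides with Shannon's curve. Whenever this test channel is suboptimal for $X$, the loss due to universality persists no matter how many measurements are taken.

\subsection{Other quantizers and other measurement models}
Theorem \ref{thmA} places no restriction on complexity. This makes the lower bound apply to every universal scheme, but the quantizer of Section \ref{sec-upper} has neither the causality nor the small memory of a $\sd$ modulator, and its decoder is not efficient. We do not know how closely a causal noise-shaping quantizer can approach $\sD(R)$.

Our results concern the mean squared error, rather than an error bound that is uniform over a class of signals. The Gaussian distribution of $\Phi$ is used in an essential way in \eqref{interp}. Since the cells are arbitrary sets, an extension to Bernoulli or structured random matrices would need a new argument.

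\appendix
\section{Revealing the multiset of entries}\label{app}

\begin{proof}[Proof of Lemma \ref{multiset}]
(i) Fix $\epsilon>0$, and round the entries of $x$ to a finite set so that the resulting vector $\tilde x$ satisfies $\E\|x-\tilde x\|^2\le\epsilon N$. Its multiset $\tilde T$ is a function of $T$ and takes polynomially many values. Given $T$, the vector $x$ is a uniformly random ordering of $T$. So the law of $\tilde x$ given $T$ depends only on $\tilde T$. Compare the law of $Ax+g$ given $(T,A)$ with the law of $A\tilde x+g$ given $(\tilde T,A)$. By joint convexity, their relative entropy has mean at most $\frac12\E\|A(x-\tilde x)\|^2\le C\epsilon N$. This mean is an upper bound for $I(T;Ax+g\mid A,\tilde T)$. Hence $I(T;Ax+g\mid A)\le C\epsilon N+O(\log N)$.

(ii) The conditional law of $x$ is uniform on an orbit of the symmetric group, and $\|x\|^2/N\to\rho$ in probability. Fix $t$, and let $I_N(t;T)$ be the value of $I_N(t)$ for the conditional law. By (i) and the chain rule, $\E I_N(t;T)\to I(t)$. Let $\psi(z)$ be the relative entropy of $\G(\sqrt t\,z,1)$ with respect to the law of $\sqrt tX+Z$, so that $\E\psi(X)=I(t)$. Mutual information is at most the mean relative entropy with respect to any fixed output law, so
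$$I_N(t;T)\le\frac1N\sum_{i=1}^N\psi(x_i).$$
The right side tends to $I(t)$ in $L^1$, and the nonnegative difference of the two sides has mean $o(1)$. Therefore $I_N(t;T)\to I(t)$ in probability. A diagonal argument over rational $t$ provides the sets of typical values. Convergence for all $t$ then follows from monotonicity and the continuity of $I$.
\end{proof}

\begin{thebibliography}{99}
\small

\bibitem{BFNPW} R.~Baraniuk, S.~Foucart, D.~Needell, Y.~Plan, and M.~Wootters. Exponential decay of reconstruction error from binary measurements of sparse signals. {\em IEEE Trans. Inform. Theory}, 63, 2017.

\bibitem{BKMMZ} J.~Barbier, F.~Krzakala, N.~Macris, L.~Miolane, and L.~Zdeborov\'a. Optimal errors and phase transitions in high-dimensional generalized linear models. {\em Proc. Natl. Acad. Sci. USA}, 116, 2019.

\bibitem{BM} J.~Barbier and N.~Macris. The adaptive interpolation method: a simple scheme to prove replica formulas in Bayesian inference. {\em Probab. Theory Related Fields}, 174, 2019.

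\bibitem{Bou} P.~T. Boufounos. Universal rate-efficient scalar quantization. {\em IEEE Trans. Inform. Theory}, 58, 2012.

\bibitem{BJKS} P.~T. Boufounos, L.~Jacques, F.~Krahmer, and R.~Saab. Quantization and compressive sensing. In {\em Compressed Sensing and its Applications}. Birkh\"auser, 2015.

\bibitem{CT} E.~J. Cand\`es and T.~Tao. Near-optimal signal recovery from random projections: universal encoding strategies? {\em IEEE Trans. Inform. Theory}, 52, 2006.

\bibitem{CG} E.~Chou and C.~S. G\"unt\"urk. Distributed noise-shaping quantization: I. Beta duals of finite frames and near-optimal quantization of random measurements. arXiv:1405.4628.

\bibitem{Costa} M.~H.~M. Costa. A new entropy power inequality. {\em IEEE Trans. Inform. Theory}, 31, 1985.

\bibitem{GFR} V.~K. Goyal, A.~K. Fletcher, and S.~Rangan. Compressive sampling and lossy compression. {\em IEEE Signal Process. Mag.}, 25, 2008.

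\bibitem{GPSY} C.~S. G\"unt\"urk, A.~Powell, R.~Saab, and \"O.~Y{\i}lmaz. Sobolev duals for random frames and $\Sigma\Delta$ quantization of compressed sensing measurements. arXiv:1002.0182.

\bibitem{GSV} D.~Guo, S.~Shamai, and S.~Verd\'u. Mutual information and minimum mean-square error in Gaussian channels. {\em IEEE Trans. Inform. Theory}, 51, 2005.

\bibitem{GWSV} D.~Guo, Y.~Wu, S.~Shamai, and S.~Verd\'u. Estimation in Gaussian noise: properties of the minimum mean-square error. {\em IEEE Trans. Inform. Theory}, 57, 2011.

\bibitem{GLZ} A.~Gy\"orgy, T.~Linder, and K.~Zeger. On the rate-distortion function of random vectors and stationary sources with mixed distributions. {\em IEEE Trans. Inform. Theory}, 45, 1999.

\bibitem{HS} T.~Huynh and R.~Saab. Fast binary embeddings, and quantized compressed sensing with structured matrices. arXiv:1801.08639.

\bibitem{KGR} U.~S. Kamilov, V.~K. Goyal, and S.~Rangan. Message-passing de-quantization with applications to compressed sensing. {\em IEEE Trans. Signal Process.}, 60, 2012.

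\bibitem{KR} A.~Kipnis and G.~Reeves. Gaussian approximation of quantization error for estimation from compressed data. {\em IEEE Trans. Inform. Theory}, 67, 2021.

\bibitem{KRE} A.~Kipnis, G.~Reeves, and Y.~C. Eldar. Single letter formulas for quantized compressed sensing with Gaussian codebooks. In {\em Proc. IEEE Int. Symp. Inform. Theory}, 2018.

\bibitem{KREG} A.~Kipnis, G.~Reeves, Y.~C. Eldar, and A.~J. Goldsmith. Compressed sensing under optimal quantization. In {\em Proc. IEEE Int. Symp. Inform. Theory}, 2017.

\bibitem{KSY} F.~Krahmer, R.~Saab, and \"O.~Y{\i}lmaz. Sigma-Delta quantization of sub-Gaussian frame expansions and its application to compressed sensing. {\em Inf. Inference}, 3, 2014.

\bibitem{LA} C.~T. Li and V.~Anantharam. A unified framework for one-shot achievability via the Poisson matching lemma. {\em IEEE Trans. Inform. Theory}, 67, 2021.

\bibitem{Mourrat} J.-C. Mourrat. Hamilton--Jacobi equations for mean-field disordered systems. {\em Ann. H. Lebesgue}, 4, 2021.

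\bibitem{Nelson} E.~Nelson. The free Markoff field. {\em J. Funct. Anal.}, 12, 1973.

\bibitem{PP} M.~Payar\'o and D.~P. Palomar. Hessian and concavity of mutual information, differential entropy, and entropy power in linear vector Gaussian channels. {\em IEEE Trans. Inform. Theory}, 55, 2009.

\bibitem{RP} G.~Reeves and H.~D. Pfister. The replica-symmetric prediction for random linear estimation with Gaussian matrices is exact. {\em IEEE Trans. Inform. Theory}, 65, 2019.

\bibitem{RB} H.~Rosenthal and J.~Binia. On the epsilon entropy of mixed random variables. {\em IEEE Trans. Inform. Theory}, 34, 1988.

\bibitem{SWY1} R.~Saab, R.~Wang, and \"O.~Y{\i}lmaz. Quantization of compressive samples with stable and robust recovery. arXiv:1504.00087.

\bibitem{SWY2} R.~Saab, R.~Wang, and \"O.~Y{\i}lmaz. From compressed sensing to compressed bit-streams: practical encoders, tractable decoders. arXiv:1604.00700.

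\bibitem{Tanaka} T.~Tanaka. A statistical-mechanics approach to large-system analysis of CDMA multiuser detectors. {\em IEEE Trans. Inform. Theory}, 48, 2002.

\bibitem{WZ} A.~D. Wyner and J.~Ziv. The rate-distortion function for source coding with side information at the decoder. {\em IEEE Trans. Inform. Theory}, 22, 1976.

\end{thebibliography}

\end{document}
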